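\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\refno}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem \refno}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary \refno}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\O{\mathcal O}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\ii{\mathrm i}
\def\ab{\mathrm{ab}}
\def\Aut{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Oeljeklaus-Toma groups and manifolds]{Oeljeklaus-Toma groups, bounded holomorphic functions, and deformations in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a compact complex manifold has a covering whose deck group is an Oeljeklaus-Toma group of simple type. We show that all bounded holomorphic functions on the covering come from an equivariant map to a product of half-planes. We also determine all deformations in the large of every Oeljeklaus-Toma manifold. They are parametrized by a homogeneous period domain, which has positive dimension exactly when the type is not simple.
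\end{abstract}

\maketitle

\section*{Introduction}

Oeljeklaus-Toma manifolds \cite{OT} are compact non-K\"ahler quotients of $\HH^s\times\C^t$ by a group $\O_K\rtimes U$, where $U$ is a group of units of a number field $K$. D.~Angella, M.~Parton and V.~Vuletescu \cite{APV} proved that those of simple type, meaning $K=\Q(U)$, have no non-trivial small deformations. This extends a theorem of M.~Inoue \cite{In}. L.~Ornea and M.~Stanciu \cite{OS} recently proved the same for the manifolds of H.~Endo and A.~Pajitnov \cite{EP}. These results are local, and they leave two questions. How much of the complex geometry is imposed by the group alone? And what are the deformations, small or large, when the type is not simple?

The first question meets a classical problem on coverings of compact manifolds, surveyed in \cite{LZ}. Bounded holomorphic functions are constant on nilpotent coverings, by a theorem of V.~Lin \cite{Li}. They are also constant on polycyclic coverings of K\"ahler manifolds, by a theorem of V.~Kaimanovich \cite{Ka}. Lin observed that Inoue surfaces show the K\"ahler assumption to be necessary. We prove that, for the groups $\O_K\rtimes U$ with $K=\Q(U)$, the half-planes of Inoue and Oeljeklaus-Toma are the only possible source of bounded functions.

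\renewcommand{\refno}{\ref{thm:bounded}}
\begin{thm*}
Let $U$ be a torsion-free group of totally positive units generating a number field $K$. Let $\tilde Y$ be a Galois covering of a compact complex manifold, with group $\O_K\rtimes U$. Then there are a set $I$ of real embeddings of $K$ and an equivariant holomorphic map $w\colon\tilde Y\to\HH^I$, of generic rank $|I|$, such that $w^*\colon H^\infty(\HH^I)\to H^\infty(\tilde Y)$ is an isometric isomorphism.
\end{thm*}

There is no assumption on the dimension, the homotopy type or the metrics of the base. A single non-constant bounded function thus produces a transversely hyperbolic holomorphic foliation, possibly singular, with arithmetic holonomy. If $K$ is totally imaginary, there is no such function. We do not settle the problem for general polycyclic groups.

We answer the second question completely. In Section~\ref{sec:ot} we attach a manifold $X_W$ to each point $W$ of a period domain $\D$. This class contains all Oeljeklaus-Toma manifolds, all Endo-Pajitnov manifolds, and their products.

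\renewcommand{\refno}{\ref{thm:large}}
\begin{thm*}
The deformations in the large of $X_W$ are exactly the manifolds $X_{W_1}$ with $W_1$ in the connected component of $W$ in $\D$. Distinct periods give non-isomorphic marked manifolds.
\end{thm*}

\renewcommand{\refno}{\ref{cor:ot}}
\begin{cor*}
An Oeljeklaus-Toma manifold is rigid if and only if it is of simple type. Otherwise, its marked deformations in the large form a homogeneous space of positive dimension, in which almost every point has a dense isomorphism class.
\end{cor*}

The model for Theorem~\ref{thm:large} is F.~Catanese's theorem on complex tori \cite{Ca}; see \cite{Ro,We} for nilmanifolds, and \cite{Kan} for the structures obtained by conjugating embeddings of $K$. Catanese's argument uses that pluriharmonic functions on a compact manifold are constant. Here the relevant functions live on a non-compact covering of a limit manifold about which little is known. Section~\ref{sec:affine} provides the substitute.

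Manifolds are connected, except possibly for $\D$.

\section{Oeljeklaus-Toma manifolds and their periods}\label{sec:ot}

Let $K$ be a number field with real embeddings $\sigma_1,\dots,\sigma_s$. Choose non-real embeddings $\sigma_{s+1},\dots,\sigma_{s+t}$, one from each conjugate pair, and assume $s,t\geq1$. A group $U$ of totally positive units is \emph{admissible} if $(\log\sigma_1,\dots,\log\sigma_s)$ maps it isomorphically onto a lattice of $\R^s$. The element $(a,u)\in\O_K\rtimes U$ acts on the $j$-th coordinate of $\HH^s\times\C^t$ by $z\mapsto\sigma_j(u)z+\sigma_j(a)$. The quotient is the Oeljeklaus-Toma manifold $X(K,U)$.

More generally, let $U\simeq\Z^s$ act linearly on a lattice $\Lambda$. Put $\Gamma=\Lambda\rtimes U$ and $E=\operatorname{Hom}(\Lambda,\C)$, on which $U$ acts by composition. Fix positive characters $\sigma_1,\dots,\sigma_s$ whose logarithms embed $U$ as a lattice in $\R^s$. We assume:
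\begin{itemize}
\item[(a)] the trivial character is not a weight of $E$;
\item[(b)] $U$ acts by scalars on the generalized weight space of each $\sigma_j$.
\end{itemize}
A \emph{period} is a $U$-invariant subspace $W\subset E$, together with non-zero real forms $x_j$ of weight $\sigma_j$, given up to positive factors, such that
\[
W+\overline W=E,\qquad W\cap\overline W=\C x_1\oplus\dots\oplus\C x_s .
\]
By (b), $W\cap\overline W$ has an invariant complement $W'$ in $W$. Write $t=\dim W'$ and $m=s+t$. The $x_j$ and a basis of $W'$ give coordinates $(w,z)$ on $W^*$ in which $\Lambda\otimes\R=\R^s\times\C^t$. We set
\[
X_W:=(\HH^s\times\C^t)/\Gamma .
\]
The map $y=\Im w$ makes $X_W$ a bundle over $\R_{>0}^s/U$ with fibre the torus $T=(\Lambda\otimes\R)/\Lambda$. We recover $X(K,U)$ for $\Lambda=\O_K$ and $W=\langle\sigma_1,\dots,\sigma_{s+t}\rangle$.

The image of $\C^t$ is dense in $T$. Indeed, the rational forms vanishing on $\C^t$ span an invariant subspace $\bigoplus_{j\in J}\C x_j$. Taking determinants gives $\prod_{j\in J}\sigma_j=1$, so $J$ is empty.

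Since $E=W\oplus\overline{W'}$, the periods near $W$ are the graphs of the small elements $\varphi\in\operatorname{Hom}_U(W,\overline{W'})$. Thus the set $\D$ of periods is a complex manifold, and the $X_W$ form a holomorphic family over it. Regard $\varphi(\ell)$ as a linear function of $\bar z$. The functions $\ell+\varphi(\ell)$, for $\ell\in W$, then identify the fibre over $\varphi$ with the deformation of $X_W$ given by the constant Beltrami form $\varphi$.

A \emph{marking} of a manifold $Y$ is an isomorphism $\pi_1(Y)\simeq\Gamma$, up to conjugation. For any $\Gamma$-covering $\tilde Y\to Y$ we write $Y^{\ab}=\tilde Y/\Lambda$.

\section{Equivariant maps to the half-plane}\label{sec:affine}

Let $C$ be a compact complex manifold with universal covering $\tilde C$. A function $f$ on $\tilde C$ has \emph{multiplier} $\chi$ if $f\circ\gamma=\chi(\gamma)f$ for all $\gamma\in\pi_1(C)$. We call a holomorphic map $w\colon\tilde C\to\HH$ \emph{affine} if
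\[
w\circ\gamma=\sigma(\gamma)w+b(\gamma),\qquad \sigma(\gamma)>0,\quad b(\gamma)\in\R .
\]
Then $y=\Im w$ has multiplier $\sigma$, which we also call the multiplier of $w$. For surfaces, such functions were studied by M.~Brunella \cite{Br}.

\begin{lem}\label{lem:affine}
Let $w$ be affine.
\begin{enumerate}
\item $w$ is constant if and only if $\sigma=1$.
\item If $w$ is not constant, then $b(\gamma)\neq0$ for some commutator $\gamma$.
\item Every real pluriharmonic function $h$ with multiplier $\sigma$ is a multiple of $y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma=1$, then $y$ descends to $C$ and is constant; the converse is clear. If (2) fails, the image of $\pi_1(C)$ in the affine group is abelian and fixes a point $c\in\R$. Then $\arg(w-c)$ descends to $C$, so $w$ is constant. For (3), apply the maximum principle to $h-(\max_C h/y)\,y$.
\end{proof}

\begin{prop}\label{prop:integrals}
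Let $w_1,\dots,w_r$ be affine. Let $f\neq0$ be a meromorphic function on $\tilde C$ with a multiplier. If $df$ lies in the span of the $dw_j$ at a general point, then $f$ is constant.
\end{prop}

\begin{proof}
We use induction on $\dim C$. After discarding some $w_j$, the $dw_j$ are generically independent. By Lemma~\ref{lem:affine}, their multipliers $\sigma_j$ are non-trivial and distinct. Call a meromorphic function $h$ \emph{basic} if $dh=\sum_j(\partial_jh)\,dw_j$. Near a general point, $h$ is then a function of $w$. The $\partial_jh$ are again meromorphic and basic.

Suppose that $J=\{j:\partial_jf\neq0\}$ is not empty. The function $e_j=\partial_jf/f$ has multiplier $\sigma_j^{-1}$, and $\partial_le_j=\partial_je_l$. For $j,l\in J$, the functions
\[
c_{jl}=\frac{\partial_je_l}{e_je_l}
\]
are meromorphic on $C$.

Assume first that one of them is not constant. A modification and a Stein factorization give a holomorphic map $p\colon C\to B$ onto a curve, with connected fibres. Fix $j\in J$. By induction, $e_j$ is a non-zero constant on the universal covering of a general fibre. So $\sigma_j$ is trivial on the fundamental group of that fibre, and $w_j$ is constant along it. Hence the smooth form $\theta=d^c\log y_j$ on $C$ equals $p^*\theta_0$ outside finitely many fibres.

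Over each exceptional point there is a disc in $C$ on which $p$ reads $\zeta\mapsto\zeta^k$. Therefore the integrals of $\theta_0$ over small circles around that point tend to zero. Stokes' theorem gives $\int_Bd\theta_0=0$. This is impossible, since $dd^c\log y_j$ is semi-negative and not zero.

Assume now that all $c_{jl}$ are constant. Locally, the $e_l$ depend only on $(w_j)_{j\in J}$. The coframe $\alpha_l=e_l\,dw_l$ on an open subset of $\C^J$ satisfies
\[
d\log e_l=\sum_jc_{jl}\alpha_j,\qquad d\alpha_l=\sum_jc_{jl}\,\alpha_j\wedge\alpha_l .
\]
It has constant structure coefficients, so it is locally a Maurer-Cartan coframe. It is therefore preserved by a non-zero holomorphic vector field $\xi=\sum\xi_l\partial_l$. The first equation shows that $\xi(\log e_l)$ is a constant $-a_l$. Then $L_\xi\alpha_l=0$ gives $d\xi_l=a_l\,dw_l$.

Thus the space
\[
\mathfrak a=\Big\{\xi=\sum_{l\in J}(a_lw_l+a_l')\partial_l\ :\ \xi(e_l)=-a_le_l\text{ for all }l\in J\Big\}
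\]
is not zero. Its defining identities extend to $\tilde C$, so it is invariant under $\pi_1(C)$. A commutator $\gamma$ changes $\xi$ by $\sum a_lb_l(\gamma)\partial_l$. By Lemma~\ref{lem:affine}(2), $\mathfrak a$ contains a non-zero constant field. As the $\sigma_l$ are distinct, it contains some $\partial_j$ with $j\in J$. Then $\partial_le_j=\partial_je_l=0$ for all $l$. So $e_j$ is a non-zero constant, contrary to $\sigma_j\neq1$.
\end{proof}

\begin{cor}\label{cor:independent}
Non-constant affine maps with distinct multipliers have generically independent differentials.
\end{cor}

\begin{proof}
Otherwise $dw_k=\sum_{j\neq k} h_j\,dw_j$, where the sum runs over an independent subfamily. Each $h_j$ is basic and has the non-trivial multiplier $\sigma_k/\sigma_j$. By Proposition~\ref{prop:integrals} it vanishes, so $w_k$ is constant.
\end{proof}

Return to the data $\Gamma,\sigma_1,\dots,\sigma_s$ of Section~\ref{sec:ot}. A function on a $\Gamma$-covering is \emph{of finite type} if its translates span a finite-dimensional space.

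\begin{thm}\label{thm:liouville}
Let $Y$ be a marked compact complex manifold having affine maps $w_1,\dots,w_s$ with multipliers $\sigma_1,\dots,\sigma_s$. Every pluriharmonic function of finite type on $Y^{\ab}$ is a linear combination of $1,y_1,\dots,y_s$. If it is holomorphic, it is constant.
\end{thm}

\begin{proof}
The map $y\colon Y^{\ab}\to\R^s_{>0}$ is equivariant, hence proper. By Corollary~\ref{cor:independent}, its image has interior points. Let $h_1,\dots,h_N$ span a $U$-invariant space of real pluriharmonic functions, and write locally $h_k=\Re\zeta_k$ with $\zeta_k$ holomorphic. Put $n=\dim Y$. Let $S\subset Y^{\ab}$ be the set of points at which the fibre of $(w,\zeta)$ has dimension at least $n-s$. It is $U$-invariant, and analytic by semicontinuity of fibre dimension.

The set $S$ meets every non-empty level of $y$. Indeed, take a point maximizing $\sum h_k^2$ on that level. A local irreducible component of the fibre of $w$ through it has dimension at least $n-s$. The plurisubharmonic function $\sum h_k^2$ is constant on this component, and hence so is $\zeta$.

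Suppose $S\neq Y^{\ab}$, and let $C$ be a resolution of a component of $S/U$. Fibre components of dimension at least $n-s$ are contained in $S$. So the rank of $w$ on $\tilde C$ is at most $\dim C-(n-s)<s$. By Corollary~\ref{cor:independent} and Lemma~\ref{lem:affine}, on $\tilde C$ either some $y_j$ is constant or two of them are proportional. Thus $y(S)$ lies in countably many hyperplanes, a contradiction.

It follows that $\partial h_k=\sum_jf_{kj}\,dw_j$, where the $f_{kj}$ are basic, $\Lambda$-invariant and of finite type. We claim that they are constant. Otherwise the span of their translates contains, modulo constants, a non-constant eigenvector $f$ of $U$. The $\partial_jf$ have multipliers, so they are constant, and $f=\sum c_jw_j+c$. But the forms $b_j|_\Lambda$ are non-zero and have distinct weights. Hence $\Lambda$-invariance forces all $c_j$ to vanish, which proves the claim.

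So $h_k$ is a real affine function of $w$. For the same reason it does not involve $\Re w$. The last assertion follows from the independence of the $d\bar w_j$.
\end{proof}

\section{Bounded holomorphic functions}\label{sec:bounded}

In this section $K$ is any number field, $U$ need not be admissible, $\Lambda=\O_K$ and $\Gamma=\Lambda\rtimes U$.

\begin{thm}\label{thm:bounded}
Let $U$ be a torsion-free group of totally positive units with $K=\Q(U)$. Let $\tilde Y\to Y$ be a Galois covering of a compact complex manifold, with group $\Gamma$. There are a possibly empty set $I$ of real embeddings, signs $\epsilon_\sigma$, and a holomorphic map $w\colon\tilde Y\to\HH^I$ of generic rank $|I|$, with
\[
w_\sigma\circ(a,u)=\sigma(u)w_\sigma+\epsilon_\sigma\sigma(a),
\]
such that $w^*\colon H^\infty(\HH^I)\to H^\infty(\tilde Y)$ is an isometric isomorphism.
\end{thm}

\begin{proof}
Put $\A=H^\infty(\tilde Y)$ and $n=\dim Y$. We may assume $\A\neq\C$. Let $r\geq1$ be the generic rank of $\{df:f\in\A\}$. The forms $df_1\wedge\dots\wedge df_r$ generate a coherent $\Gamma$-invariant subsheaf of $\Omega^r$ of rank one. After a modification of $Y$, which changes neither $\A$ nor the statement, this subsheaf is invertible.

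Fix a Hermitian form $g$ on $Y$. Let $P$ be the time-one operator of the diffusion generated by $\operatorname{tr}_gdd^c$, on any covering of $Y$. It has a smooth positive kernel with Gaussian decay, and it fixes bounded holomorphic functions. We recall a fact of Choquet-Deny type; compare \cite{Li}.
\begin{itemize}
\item[($*$)] On an abelian covering of a compact manifold, every bounded solution of $Pf=f$ is constant.
\end{itemize}
Indeed, let $f$ be real, let $u$ be a deck transformation, and put $c=\sup(f\circ u-f)$. For some limit $f'$ of translates of $f$, the function $f'\circ u-f'$ attains its maximum $c$. It is then constant, and boundedness gives $c=0$. So $f$ is invariant, hence constant. In particular, $U\neq1$ in our situation.

Let $\tilde Y_0$ be the set where the rank is $r$. It is the preimage of the complement of a proper analytic subset $Z\subset Y$. Near each of its points, $\A$ factors through an $r$-dimensional local leaf space. Identify two points when their germs of leaf spaces are isomorphic compatibly with all $f\in\A$. This gives an equivariant surjective submersion
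\[
q\colon\tilde Y_0\to R
\]
onto a complex manifold. It is Hausdorff by the identity theorem: finitely many functions embed any two germs in one affine space, and two submanifold germs that agree on open sets accumulating at their base point coincide.

Bounded functions give local coordinates everywhere on $R$, so $R$ is Kobayashi hyperbolic. Hence $\Aut(R)$ is a Lie group acting properly \cite[Section 5.4]{Ko}. By Montel's theorem, the closure of the image of $\Gamma$ acts on $\A$, continuously for locally uniform convergence on bounded sets. By the definition of $R$, this action is faithful.

We prove three claims.
\begin{itemize}
\item[\textbf{(B1)}] $\Gamma$ does not act properly discontinuously on $R$.
\item[\textbf{(B2)}] The closure of the image of $\Lambda$ in $\Aut(R)$ is a vector group $V\neq0$.
\end{itemize}
Given (B2), let $\pi\colon\Lambda\otimes\R\to V$ be the resulting $U$-equivariant surjection. Let $\Gamma$ act on $V$ by $(a,u)v=uv+\pi(a)$. Let $\A_1$ be the algebra of those $f\in\A$ for which $v\mapsto f\circ v$ is Lipschitz in the supremum norm.
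\begin{itemize}
\item[\textbf{(B3)}] There are probability measures $\nu_x$ on $V$, for $x\in\tilde Y$, with $\nu_{\gamma x}=\gamma_*\nu_x$ and the following property. Let $\mathcal B$ be the space of bounded Lipschitz functions $F$ for which $x\mapsto\int F\,d\nu_x$ is holomorphic. Then $\mathcal B$ is an algebra, and integration is an isometric algebra isomorphism $\mathcal B\to\A_1$.
\end{itemize}

\begin{proof}[Proof of Claim (B1)]
We construct a K\"ahler current on $R$, a strictly plurisubharmonic function of oscillation $O(L)$, and a cut-off function whose energy per unit volume is $O(L^{-2})$. Constants $c,C>0$ do not depend on the large parameter $L$.

\emph{The current.} Let $\mu$ be the supremum of the pull-backs of the Bergman volume form of the unit ball of $\C^r$ by maps with components in $\A$. It is a continuous positive invariant volume form on $R$. Put $\omega=dd^c\log\mu$; compare \cite{Ki}. On a small ball, the maps that are extremal at some point of that ball have bounded derivatives and Jacobians bounded below. Their logarithmic densities are thus uniformly strictly plurisubharmonic there. So $\omega$ locally dominates a K\"ahler form.

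Near any $x\in\tilde Y$, write $df_1\wedge\dots\wedge df_r=c_f\beta$, where $\beta$ generates our invertible sheaf. Then $q^*\omega=dd^c\psi$ on $\tilde Y_0$, with
\[
\psi=\sup_{|f|<1,\ f(x)=0}\log\frac{|c_f|^2}{(1-|f|^2)^{r+1}} .
\]
The $c_f$ are locally uniformly bounded and do not all vanish at $x$. So $\psi$ is bounded and plurisubharmonic near $x$. Consequently $S=q^*\omega^{r-1}$ extends to a closed positive current on $Y$.

Choose a quasi-plurisubharmonic function $\rho\leq-1$ on $Y$, smooth off $Z$ and with logarithmic poles along $Z$. Off $Z$ we have
\[
dd^c(-\log(-\rho))\geq\rho^{-2}d\rho\wedge d^c\rho-Cg .
\]
By the Chern-Levine-Nirenberg inequalities \cite[Chapter III]{De}, the left side has finite mass against $S$. Cutting off in $\log(-\rho)$, we obtain smooth functions $\kappa_k\geq0$, vanishing near $Z$ and increasing to $1$ off $Z$, with
\begin{equation}\label{eq:kappa}
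\int_Yd\kappa_k\wedge d^c\kappa_k\wedge S\wedge g^{n-r}\longrightarrow0 .
\end{equation}

\emph{The function.} Fix norms on the lattices $\Lambda$ and $U$, a large constant $C_0$, and $x_0\in\tilde Y_0$. Put
\[
\Phi=\{(a,u)\in\Gamma: |a|\leq e^{C_0L},\ |u|\leq L\}.
\]
Let $\delta$ be a smooth function within $1$ of the distance to $\Phi x_0$, with $|d\delta|\leq2$. Put $\Omega=\{\delta<4L\}$. Multiplying $\Phi$ on the right by words of length $O(L)$ gives elements with $|a|\leq2e^{C_0L}$ and $|u|=O(L)$. Thus $\Omega$ is covered by $C|\Phi|$ fundamental domains, and $\log|\Phi|\leq CL$. These are F\o lner couples in the sense of \cite{CGP}.

Let $e^\phi$ be the Bergman kernel, on the diagonal, of the closure of $\A$ in $L^2(\Omega)$, for the volume normalized to total mass one. Constant functions and the mean value inequality give
\[
0\leq\phi\leq CL\qquad\text{on }\{\delta\leq3L\}.
\]
The function $\phi$ descends smoothly to $q(\Omega\cap\tilde Y_0)$. Moreover,
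\begin{equation}\label{eq:lu}
dd^c\phi\geq c\,dd^c|f|^2\qquad\text{for }f\in\A,\ \|f\|\leq1 .
\end{equation}
This is Lu Qi-keng's comparison of the Bergman and Carath\'eodory metrics. To see it, test the extremal description of $dd^c\phi$ at $x$ on the product of $f-f(x)$ and the normalized reproducing kernel.

\emph{The cut-off.} Choose a smooth function $0\leq\eta\leq e^{-\delta}$, equal to $e^{-\delta}$ on $\{\delta\leq2L\}$, supported in $\{\delta\leq3L\}$, with $|d\eta|\leq Ce^{-\delta}$. Integration along the fibres gives smooth compactly supported functions on $R$,
\[
h_k=q_*(\kappa_k^2\eta^2g^{n-r}),
\]
which increase to a function $h$.

Let $x\in\tilde Y_0$. In a ball of fixed radius about $x$, consider the irreducible component through $x$ of the common level set of $\A$. It has dimension $n-r$, and its intersection with $\tilde Y_0$ lies in one fibre of $q$. By Lelong's inequality its volume is at least $c$. Hence $h(q(x))\geq ce^{-2\delta(x)}$ when $\delta(x)\leq L$, and so
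\begin{equation}\label{eq:lelong}
e^{-2\delta}\leq C\max(h\circ q,\,e^{-2L})\qquad\text{on }\tilde Y_0 .
\end{equation}

Differentiate $h_k$ using lifts of tangent vectors orthogonal to the fibres. Since $dg$ is bounded, the Cauchy-Schwarz inequality gives
\[
dh_k\wedge d^ch_k\leq Ch_k\,q_*\big(\mathbf 1_{\{\delta\leq3L\}}\,e^{-2\delta}(g+d\kappa_k\wedge d^c\kappa_k)\wedge g^{n-r}\big).
\]
Put $\chi_k=\vartheta(-L^{-1}\log h_k)$, where $\vartheta$ is a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty]$. Its energy $\mathcal E_k=\int_Rd\chi_k\wedge d^c\chi_k\wedge\omega^{r-1}$ satisfies
\[
\mathcal E_k\leq\frac C{L^2}\int_{\tilde Y_0\cap\{\delta\leq3L\}}\frac{e^{-2\delta}}{\max(h_k\circ q,e^{-2L})}\,(g+d\kappa_k\wedge d^c\kappa_k)\wedge S\wedge g^{n-r}.
\]
For fixed $L$ the fraction is bounded. By \eqref{eq:kappa}, \eqref{eq:lelong} and dominated convergence,
\[
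\limsup_{k\to\infty}\mathcal E_k\leq CL^{-2}|\Phi| .
\]

\emph{Conclusion.} Let $M=1+\sup_{\delta\leq3L}\phi$. Since $\omega$ is closed, integration by parts and completion of the square give
\[
\int_R\frac{\chi_k^2}{M-\phi}\,dd^c\phi\wedge\omega^{r-1}\leq\mathcal E_k .
\]
Fix a small ball $B$ about $q(x_0)$. For large $k$ and $L$, we have $\chi_k=1$ on $\gamma B$ for every $\gamma\in\Phi$. By \eqref{eq:lu} and the invariance of $\omega$, each of these balls has mass at least $c$ for $dd^c\phi\wedge\omega^{r-1}$. If the action were properly discontinuous, they would have bounded overlap. We would get $c|\Phi|/L\leq C|\Phi|/L^2$, which fails for large $L$.
\end{proof}

\begin{proof}[Proof of Claim (B2)]
Since $K=\Q(U)$, every non-zero $U$-invariant subgroup of $\Lambda$ has finite index. By ($*$), no such subgroup acts trivially on $\A$. So $\Lambda$ embeds in $\Aut(R)$.

By (B1) and properness, there are $\gamma_k\neq1$ whose images tend to the identity. Their commutators with fixed generators lie in $\Lambda$ and also tend to the identity. As $\Gamma$ has trivial centre, $\Lambda$ is not discrete. The identity component of its closure therefore meets $\Lambda$ in a subgroup of finite index. So the closure has positive dimension and is of the form $V\times N$, with $V$ a vector group and $N$ compact. The group $N$ is normalized by $\Gamma$.

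We show that $N$ is trivial. Measure distances on $R$ by the Carath\'eodory pseudo-distance of $\A$. Every point is at bounded distance from $\Gamma q(x_0)$, so $N$ moves all points by a bounded amount. If $N\neq1$, Fourier expansion gives $f\in\A$ and $v\in N$ with $\|f\|=1$ and $f\circ v=\zeta f$, where $\zeta\neq1$. But the hyperbolic distance from $f(x)$ to $\zeta f(x)$ is unbounded as $|f(x)|\to1$.
\end{proof}

\begin{proof}[Proof of Claim (B3)]
Let $(x_j)$ be the Markov chain of $P$ on $\tilde Y$, started at $x$. Write $x_j=\gamma_jp_j$, with $\gamma_j=(a_j,u_j)$ and $p_j$ in a bounded fundamental domain. The diffusion on $Y$ is ergodic. So, almost surely, $u_j/j$ tends to a deterministic vector $\mathbf v\in U\otimes\R$, and $\gamma_j^{-1}\gamma_{j+1}$ has word length $o(j)$.

For $f\in\A$, the martingale $f(x_j)$ converges and its conditional variances tend to zero. Since the kernel of $P$ is positive, $f\circ\gamma_j$ almost surely tends locally uniformly to a constant.

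The module $V$ is a sum of summands $V_\tau$, indexed by distinct places of $K$. We claim that $(\log|\tau|)(\mathbf v)<0$ for each of them. Otherwise $|\tau(u_j)|$ is bounded below along a subsequence, almost surely. For zero drift this uses the recurrence of integrable real cocycles of mean zero over an ergodic system \cite{At}. For $v\in V_\tau$ we have
\[
f\circ v\circ\gamma_j=f\circ\gamma_j\circ(u_j^{-1}v).
\]
So $(f\circ v)(x_j)$ and $f(x_j)$ have the same limit. Taking expectations gives $f\circ v=f$, contrary to faithfulness.

It follows that the increments of $\pi(a_j)$ decay exponentially. So $\pi(a_j)$ converges to a point $b\in V$. Let $\nu_x$ be the law of $b$. These measures are equivariant.

Let $f\in\A_1$. Almost surely, the equi-Lipschitz functions $v\mapsto(f\circ v)(x_j)$ converge locally uniformly. Hence
\[
F(v):=\lim_j\,(f\circ v)(u_jp_j)=\lim_j\,\big(f\circ(v-\pi(a_j))\big)(x_j)
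\]
exists. The point $u_jp_j$ depends only on the image of $x_j$ in $Y^{\ab}$. So $F(v)$ is a bounded shift-invariant function of the chain on $Y^{\ab}$. By ($*$), it depends neither on the path nor on $x$.

We obtain a bounded Lipschitz function $F$ with $(f\circ v)(x_j)\to F(b+v)$. Therefore $f(x)=\int F\,d\nu_x$. The map $f\mapsto F$ is multiplicative, and $\|F\|\leq\|f\|\leq\|F\|$.

Conversely, let $F\in\mathcal B$ have integral $f$. The identity $(f\circ v)(x)=\int F(\cdot+v)\,d\nu_x$ holds for $v\in\pi(\Lambda)$, hence for all $v$. So $f\in\A_1$. By martingale convergence, the construction above recovers $F$.
\end{proof}

\emph{Construction of $w$.} Let $\Sigma=\{\xi\in V^*:e^{\ii\xi}\in\mathcal B\}$, and put $e_\xi(x)=\int e^{\ii\xi}d\nu_x$. By (B3), $\Sigma$ is a closed $U$-invariant semigroup on which $\xi\mapsto e_\xi$ is multiplicative.

The set $\Sigma$ contains the Fourier spectrum of every $F\in\mathcal B$, by the following argument of Beurling type. Given $\xi$ in that spectrum, convolution gives non-zero elements of $\mathcal B$ with spectrum arbitrarily close to $\xi$. Normalize them to norm $1$, and translate them so that their modulus at $0$ is at least $1/2$. By Bernstein's inequality, a subsequence converges locally uniformly to a non-zero multiple of $e^{\ii\xi}$.

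As $V$ acts faithfully, $\Sigma$ therefore contains a basis of $V^*$. We claim that it has interior points. Let $Q$ be the open cone spanned by this basis, $\mathcal L$ the lattice it generates, and $B\subset Q$ a closed ball. By the proof of (B3), there are $u\in U$ of arbitrarily small norm on $V^*$. Choose one with $B-uB\subset Q$. Then dilate $B$ until $uB$ contains a fundamental domain of $\mathcal L$. We get $B\subset(\mathcal L\cap Q)+uB$, and iteration gives $B\subset\Sigma$.

Fix $x$. There are arbitrarily small interior points $\xi_0$ of $\Sigma$, so we may choose one with $e_{\xi_0}(x)\neq0$. For any $\xi\in V^*$ we have $k\xi_0\pm\xi\in\Sigma$ for large $k$. Thus $\xi\mapsto e_\xi(x)$ never vanishes on $\Sigma$, and extends to a continuous homomorphism $V^*\to\C^*$. Write
\[
e_\xi(x)=e^{\ii\xi(w(x))},\qquad w(x)\in V\otimes\C .
\]
The map $w$ is continuous, hence holomorphic, and it is equivariant. Put $y=\Im w$ and
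\[
\mathcal C=\{\xi\in V^*:\xi(y)\geq0\text{ on }\tilde Y\}\supset\Sigma .
\]
This closed convex invariant cone contains no line, because $\xi(w)$ is non-constant for $\xi\neq0$. For $\xi\in\mathcal C$, the function $e^{\ii\xi(w)}$ is a bounded eigenfunction of $V$, so it lies in $\A_1$. Multiplying by $e_{k\xi_0}$ shows that it corresponds to $e^{\ii\xi}$. Hence $\Sigma=\mathcal C$.

\emph{The cone is an orthant.} Let $I$ be the set of weights $\sigma$ having an eigenvector $\xi_\sigma\in\mathcal C$. They are real embeddings, and $y_\sigma=\xi_\sigma(y)$ is positive. By the Perron-Frobenius theorem for cones \cite{Bi}, the spectral radius of each $u\in U$ on $V^*$ is an eigenvalue with an eigenvector in $\mathcal C$. As $U$ is abelian, this can be taken to be a common eigenvector. By separation, every weight $\tau$ of $V^*\otimes\C$ satisfies a relation
\[
|\tau|=\prod_{\sigma\in I}\sigma^{a_\sigma},\qquad a_\sigma\geq0,\quad\sum a_\sigma=1 .
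\]

Consider any such relation, and an eigenvector $\xi$ of weight $\tau$. The function $|\xi(y)|/\prod y_\sigma^{a_\sigma}$ descends to $Y$ and is not zero. Rescale $\xi$ so that its maximum is $1$, attained at a point where $\xi(y)>0$. The plurisubharmonic function $\Re\xi(y)-\prod y_\sigma^{a_\sigma}$ then attains its maximum $0$. Hence $\xi(y)=\prod y_\sigma^{a_\sigma}$. This product is pluriharmonic only if the forms $\partial\log y_\sigma$ with $a_\sigma>0$ coincide. So a single $a_\sigma$ is non-zero, and $\tau=\sigma$.

Thus the $\xi_\sigma$ form a basis of $V^*$, and no $\log\sigma$ is a convex combination of the others. For each $\sigma\in I$, some $u$ has $\sigma(u)$ as its strictly largest eigenvalue. Iterating $u$ shows that $\mathcal C$ is the orthant spanned by the $\xi_\sigma$. After positive rescaling, $\xi_\sigma\circ\pi=\pm\sigma$. So $w$ is a map to $\HH^I$ with the stated equivariance. Its generic rank is $|I|$ by Corollary~\ref{cor:independent}, and therefore $w^*$ is injective.

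\emph{Surjectivity.} Let $f\in\A_1$ correspond to $F$. The spectrum of $F$ lies in $\mathcal C$, so its Poisson integral $H$ on $\HH^I$ is holomorphic, with $\|H\|\leq\|f\|$. The measure $\nu_x$ and the Poisson measure of $w(x)$ have the same Fourier transform on $\mathcal C$. They therefore give the same integral to $Fe^{\ii\varepsilon\xi_0}$, whose spectrum lies in the interior of $\mathcal C$. Letting $\varepsilon\to0^+$ gives $f(x)=H(w(x))$.

Finally, by convolution over $V$, any $f\in\A$ is a locally uniform limit of elements of $\A_1$ of norm at most $\|f\|$. Montel's theorem gives $f=H\circ w$ with $\|H\|\leq\|f\|$.
\end{proof}

\section{Deformations in the large}\label{sec:large}

We use the general data of Section~\ref{sec:ot}. For a marked compact complex manifold $Y$, let $W(Y)\subset E$ be the space of forms $\ell$ for which there is a holomorphic function $f$ of finite type on $\tilde Y$ with
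\[
f\circ a=f+\ell(a)\qquad\text{for all }a\in\Lambda .
\]
The following is an analogue of the characterization of tori in \cite{Ca}.

\begin{prop}\label{prop:char}
Let $Y$ be a marked aspherical compact complex manifold having affine maps $w_j$ with multipliers $\sigma_1,\dots,\sigma_s$. Then $\dim W(Y)\leq m$. If equality holds, then $W(Y)$ is a period and $Y\simeq X_{W(Y)}$ as marked manifolds.
\end{prop}

\begin{proof}
Put $x_j=b_j|_\Lambda$. Let $\ell\in W(Y)$ be real, with associated function $f$. Theorem~\ref{thm:liouville} applies to $\Im f$, and shows that $f$ is a combination of $1$ and the $w_j$. Hence $W(Y)\cap\overline{W(Y)}=\bigoplus\C x_j$. This gives the inequality, and shows that $W=W(Y)$ is a period when equality holds.

By the same theorem, $\ell\in W$ determines $f$ up to a constant. By (a), there is a unique $U$-equivariant linear choice $\ell\mapsto f_\ell$. The function $f_{x_j}$ differs from $w_j$ by a real constant. So evaluation gives a holomorphic map $Y\to X_W$ respecting the markings.

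This map is a homotopy equivalence, so it has degree one and is a modification. It is an isomorphism from the complement of its critical divisor $D$ onto the complement of an analytic set of codimension at least two. Hence $H_k(Y\setminus D)\to H_k(Y)$ is bijective for $k\leq2$, and $H_2(Y,Y\setminus D)=0$. The rank of the last group is the number of components of $D$. So $D$ is empty.
\end{proof}

\begin{prop}\label{prop:closed}
Let $J_k\to J$ be smoothly convergent complex structures on a compact marked manifold $M$. If each $(M,J_k)$ is isomorphic to some $X_{W_k}$ as a marked manifold, then the same holds for $Y=(M,J)$.
\end{prop}

\begin{proof}
We pass to subsequences freely. Fix $p\in\tilde M$. Normalize the affine maps $w_j$ of $X_{W_k}$ by real affine transformations so that $w_j(p)=\ii$. Their Cayley transforms are bounded, so by elliptic estimates they converge. The limits are affine maps for $Y$, with multipliers $\sigma_j$.

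Choose bases of $W_k$ converging to a basis of an $m$-dimensional invariant subspace $W\subset E$. Let $f_k\colon\tilde M\to\C^m$ be the corresponding coordinates. The form $df_k$ is $\Lambda$-invariant, and $u^*df_k=A_k(u)\,df_k$, where the matrices $A_k(u)$ converge. Let $N_k$ be the maximum of $|df_k|$ on a compact fundamental set.

If $N_k\to\infty$, then $(f_k-f_k(p))/N_k$ converges smoothly on compact sets. The limit is non-constant, holomorphic, $\Lambda$-invariant and of finite type. This contradicts Theorem~\ref{thm:liouville}. So $N_k$ is bounded, and the limit of $f_k-f_k(p)$ shows that $W\subset W(Y)$. Apply Proposition~\ref{prop:char}.
\end{proof}

The cohomology computations in \cite{APV,OtT,OS} use Diophantine approximation of algebraic numbers. Our periods may be transcendental, so we argue by shrinking the torus fibres.

\begin{prop}\label{prop:open}
The Kodaira-Spencer map $\operatorname{Hom}_U(W,\overline{W'})\to H^1(X_W;\Theta)$ is an isomorphism.
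\end{prop}

\begin{proof}
Choose a smooth $U$-equivariant family $h_y$ of Hermitian metrics on $\C^t$, and put
\[
g_\varepsilon=\sum_j y_j^{-2}|dw_j|^2+\varepsilon^2h_y .
\]
On the universal covering, $z\mapsto\varepsilon z$ is a holomorphic isometry from $g_\varepsilon$ to $g_1$. So the local geometry is bounded independently of $\varepsilon$. By G\aa rding's inequality, every harmonic $\Theta$-valued form satisfies $\|\nabla\alpha\|\leq C\|\alpha\|$ in $L^2$, with $C$ independent of $\varepsilon$.

Since $\C^t$ is dense in $T$, the maximal diameter $\delta_\varepsilon$ of the flat torus fibres tends to zero. Suppose $\alpha$ has zero average over $T$. The Poincar\'e inequality on the fibres, applied in $T$-invariant orthonormal frames, gives
\[
\|\alpha\|\leq C\delta_\varepsilon(\|\nabla\alpha\|+\|\alpha\|).
\]
Averaging preserves harmonic forms. Hence all harmonic forms are $T$-invariant for small $\varepsilon$, and the $T$-invariant forms compute the cohomology.

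Their coefficients depend only on $y$. Replacing $d\bar w_j$ by a multiple of $dy_j$ identifies their complex with the de Rham complex of $\R_{>0}^s/U$ with coefficients in $\bigwedge^\bullet\overline{W'}\otimes W^*$. Thus
\[
H^1(X_W;\Theta)=H^1(U;W^*)\oplus(\overline{W'}\otimes W^*)^U .
\]
The first summand vanishes by (a). The second consists of the constant Beltrami forms of Section~\ref{sec:ot}.
\end{proof}

Two compact complex manifolds are \emph{deformations in the large} of each other if they are joined by a chain of smooth proper holomorphic families over connected bases.

\begin{thm}\label{thm:large}
The deformations in the large of $X_W$ are exactly the $X_{W_1}$ with $W_1$ in the connected component of $W$ in $\D$. Distinct periods give non-isomorphic marked manifolds.
\end{thm}

\begin{proof}
Clearly $W\subset W(X_W)$, and equality holds by Proposition~\ref{prop:char}. The rays of the $x_j$ are determined by Lemma~\ref{lem:affine}(3). This proves the second assertion.

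On the marked smooth manifold underlying $X_W$, consider the complex structures isomorphic to some marked $X_{W_1}$. By Proposition~\ref{prop:closed}, they form a closed set. By Proposition~\ref{prop:open}, the family over $\D$ is the Kuranishi family at each of its points. Every nearby complex structure is isomorphic to a nearby member of the Kuranishi family, by a diffeomorphism close to the identity \cite{Ku}. So our set is also open, and the period is continuous on it.

A deformation in the large gives a path of complex structures, so it stays in this set and in one component of $\D$. The converse is provided by the family over that component.
\end{proof}

Now let $X=X(K,U)$, and put $K'=\Q(U)$ and $d=[K:K']$. Choose one embedding $\tau_l$ from each of the $t'$ pairs of non-real embeddings of $K'$. Let $n_l$ be the number of the $\sigma_{s+1},\dots,\sigma_{s+t}$ that extend $\tau_l$.

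\begin{cor}\label{cor:ot}
The component $\D_X$ of $\D$ containing the period of $X$ is homogeneous under $G=\mathrm{SL}_d(\R)^s\times\mathrm{SL}_d(\C)^{t'}$, and
\[
\dim_\C\D_X=s\,\frac{d^2-1}4+2\sum_{l=1}^{t'}n_l(d-n_l).
\]
Hence $X$ is rigid if and only if it is of simple type. If it is not, then for almost every $W\in\D_X$ the set $\{W_1:X_{W_1}\simeq X_W\}$ is dense in $\D_X$.
\end{cor}

\begin{proof}
By admissibility, $\sigma_1,\dots,\sigma_s$ have distinct restrictions to $K'$. So $d$ is odd, say $d=2k+1$, and each real embedding of $K'$ has exactly one real extension. The weight spaces $E_\tau$ are indexed by the embeddings of $K'$ and have dimension $d$. The dimension of $W\cap E_\tau$ is $k+1$ for real $\tau$, is $n_l$ for $\tau_l$, and is $d-n_l$ for $\bar\tau_l$. The formula is then the dimension of $\operatorname{Hom}_U(W,E/W)$.

At a real place, a period is a cooriented hyperplane of $\R^d$ with a complex structure. At a complex place, it is a pair of complementary subspaces of $\C^d$. So the connected group $G$ has open orbits, and these are the components of $\D$.

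Since $\Aut(\Gamma)$ is countable, each isomorphism class is countable in $\D$ by Theorem~\ref{thm:large}. So $X$ is rigid exactly when $\dim\D_X=0$, that is, when $d=1$.

For $d>1$ we follow M.~Verbitsky's argument for tori \cite{Ve}. The $K'$-linear automorphisms of $\O_K$ with determinant one form an irreducible lattice in $G$. They commute with $U$, so they preserve isomorphism classes. The stabilizer of a period is not compact, since it contains $\operatorname{diag}(c^{-2k},c,\dots,c)$, $c>0$, in a suitable basis at a real place. By Moore's theorem \cite{Mo}, an irreducible lattice acts ergodically on the quotient of $G$ by a closed non-compact subgroup. Hence almost every orbit is dense.
\end{proof}

\begin{rmk}
For an Endo-Pajitnov manifold, $W$ and $\overline{W'}$ have no weight in common, so the period is isolated. Theorem~\ref{thm:large} thus makes the local rigidity of \cite{OS} global.
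\end{rmk}

\end{document}
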